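# The Canonical Distribution from Systems of Bounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the canonical distribution from the multiplicative composition rule imposed only on systems whose energies lie below a fixed cutoff. Neither equal a priori probabilities nor arbitrarily large systems are used. For discrete energies we determine exactly the smallest cutoff that forces all systems with levels in $\{0,\dots,d\}$ to be canonical. For $d\ge5$ it is $2d-1$ if $d$ is prime and $2d-2$ otherwise. For continuous energies, a cutoff of twice the energy range suffices, with no regularity assumption. If the distribution depends continuously on the density of states, composition with baths of arbitrarily small energy range is enough.

## I. Introduction

Equilibrium statistical mechanics assigns to a system with energy levels $E_r$ and degeneracies $\Omega(E_r)$ the canonical distribution

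$$P(E_r)=\frac{\Omega(E_r)e^{-\beta E_r}}{\sum_{r'}\Omega(E_{r'})e^{-\beta E_{r'}}}.\tag{1}$$

The standard derivations [1,2] take the microstates of system and bath to be equally probable, and then let the bath become infinite.

Oikonomou and Bagci [3] proposed to replace both assumptions by the multiplicative composition of probabilities and the extensivity of the mean energy, for a finite number $N$ of identical molecules. They start from $Z=z^N$ and $\langle E\rangle=N\langle\varepsilon\rangle$. These relations, however, hold for every single-molecule weight, for instance $e^{-\beta\varepsilon^2}$. The Boltzmann factor enters their argument through a further step, in which the $\beta$-derivative of the weight is set equal to $\pm\varepsilon$ times the weight.

To single out Eq. (1), one has to compare different systems. If each level is assumed to carry a weight that depends only on its energy, the problem reduces to Cauchy's functional equation; see Ref. [4] for a recent version. Sandomirskiy and Tamuz [5] dispensed with this assumption. For finitely many integer or rational levels, they proved that Eq. (1) is the only assignment of distributions to systems that preserves both the accessible levels and the independence of uncoupled systems. Their hypothesis is imposed on composite systems of every size. The characterization by complete passivity [6] likewise involves arbitrarily many copies of a system.

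This leaves the question of whether systems of bounded size already force Eq. (1) exactly, and if so, how large the bound must be. We answer both parts. In Section II we define the discrete ensemble with a cutoff, state the exact threshold, and show that it suffices. Section III treats continuous energies. In Section IV we construct non-canonical distributions below the threshold. In Section V we show that the partner in each composition may be much smaller than the system. Auxiliary computations are given in the appendices.

## II. Discrete Canonical Ensemble

Let the energies be the integers $0,1,\dots,L$, where $L$ is the cutoff. We describe a system by the polynomial $p(x)=\sum_r\Omega_r x^r$, whose real coefficients $\Omega_r\ge0$ are the relative degeneracies. A nonzero polynomial with nonnegative coefficients is called *admissible*. Polynomials that differ by a positive factor are identified, and $\mathcal S_L$ denotes the admissible polynomials of degree at most $L$.

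An *equilibrium rule with cutoff $L$* is defined by three conditions.

- **C1.** The energy distribution of a system is determined by its relative degeneracies. We denote its generating polynomial by $\Phi[p](x)=\sum_rP_rx^r$, so that $\Phi$ maps $\mathcal S_L$ to itself.
- **C2.** Exactly the accessible levels are populated: $P_r>0$ if and only if $\Omega_r>0$.
- **C3.** For uncoupled systems below the cutoff, energies add and probabilities multiply:
$$\Phi[pq]=\Phi[p]\,\Phi[q]\qquad\text{whenever }p,\,q,\,pq\in\mathcal S_L.\tag{2}$$

We do not assume that $P_r$ is proportional to $\Omega_r$, or that $\Phi$ is continuous. Extensivity of the mean energy follows from C3.

The rule is *canonical on* $\mathcal S_d$ if there is one $\beta\in\mathbb R$ with $\Phi[p](x)=p(e^{-\beta}x)$ for all $p\in\mathcal S_d$. This is Eq. (1).

**Theorem 1.** *Let $L\ge d\ge1$. Every equilibrium rule with cutoff $L$ is canonical on $\mathcal S_d$ if and only if $L\ge L_{\min}(d)$, where*

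$$L_{\min}(d)=\begin{cases}5,&d=1,\\ 7,&d=2,3,4,\\ 2d-1,&d\ge5\text{ prime},\\ 2d-2,&d\ge6\text{ composite}.\end{cases}\tag{3}$$

We prove sufficiency here and necessity in Section IV.

If $\Phi$ is a rule and $\kappa>0$, then $p\mapsto\Phi[p](\kappa x)$ and $p\mapsto\Phi[p(\kappa\,\cdot)](x/\kappa)$ are rules too. The first change lets us set $\beta=0$. The second lets us rescale $x$ while keeping $\beta=0$. We also introduce the rational function

$$R[p]=\Phi[p]/p,\qquad R[p](1)=1.\tag{4}$$

It is multiplicative below the cutoff, and our aim is to show that $R[p]=1$.

We use a theorem of Barnard, Dayawansa, Pearce and Weinberg [7]. *If $p=\prod_j(1-x/z_j)$ has nonnegative coefficients, then so does $\prod_{|\arg z_j|>t}(1-x/z_j)$, for every $t\ge0$.* It has the following consequence.

**Lemma 1.** *Let $p$ be admissible, with $p(0)>0$ and with a nonreal zero. Then $p$ has a zero $z$ of smallest positive argument such that $p/[(x-z)(x-\bar z)]$ is admissible.*

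If the smallest argument is attained by a single simple pair, take $t$ equal to that argument. In general, first perturb $p$ so that all its coefficients are positive, and then turn one minimal pair slightly towards the positive axis. The previous case applies, and the lemma follows by passing to the limit along a subsequence.

We also need a classical family of trinomials (see, e.g., Ref. [8]). For $0<\theta<\pi$ put

$$Q=1-2x\cos\theta+x^2,\qquad \ell=\lceil\pi/\theta\rceil,\qquad c=\sum_{j=0}^{\ell-2}\sin\big((j+1)\theta\big)\,x^j.$$

Multiplying out gives

$$A:=Qc=\sin\theta-\sin(\ell\theta)\,x^{\ell-1}+\sin\big((\ell-1)\theta\big)\,x^{\ell}.\tag{5}$$

Since $(\ell-1)\theta<\pi\le\ell\theta<2\pi$, both $c$ and $A$ are admissible.

The cases $d=1,2$ of Theorem 1 are treated in Appendix A. We proceed by induction, noting that $L_{\min}$ is nondecreasing. Let $d\ge3$ and $L\ge L_{\min}(d)\ge2d-2$, and suppose that $\Phi$ fixes every element of $\mathcal S_{d-1}$. Let $p$ have degree $d$. If $p(0)=0$, or if all zeros of $p$ are real, then $p$ is a product of elements of $\mathcal S_{d-1}$ and is fixed. Two cases remain.

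**Systems with at least three accessible levels.** Choose $z$ by Lemma 1 and rescale so that $z=e^{i\theta}$. Then $p=Qu$ with $u\in\mathcal S_{d-2}$. We have $\sum_r\Omega_r\sin r\theta=0$, and $\Omega_r>0$ for some $0<r<d$. This forces $d\theta>\pi$, and hence $\ell\le d$. The identity

$$p\,c=A\,u\tag{6}$$

decomposes one system of degree $d+\ell-2\le2d-2$ in two ways. Both $c$ and $u$ are fixed, so $R:=R[p]=R[A]$. If $\ell<d$, this gives $R=1$.

Suppose that $\ell=d$. Then $A$ has the levels $\{0,d-1,d\}$. Reversing the order of the coefficients in Eq. (5) gives $A^*=Qc^*$, with the levels $\{0,1,d\}$. Since $pc^*=A^*u$, we also have $R=R[A^*]$.

Condition C2 for $A$ implies $R=R(0)+O(x^{d-1})$. Therefore $\Phi[A^*]-R(0)A^*=O(x^{d-1})$. By C2 for $A^*$, this difference equals $tx^d$ for some number $t$. Multiplying by $A$, we find

$$t\,x^dA=\big(\Phi[A]-R(0)A\big)A^*.$$

If $t\ne0$, then $A^*$ divides $A$. This is impossible, because the two polynomials have the same degree and different levels. Hence $t=0$ and $R=1$.

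**Systems with two accessible levels.** After rescaling, $p=1+x^d$ and $\Phi[p]=1+\tau x^d$. Let $m$ be a divisor of $d$ that is either an odd prime or $4$, and put $y=x^{d/m}$. There is an identity

$$(1+y^m)\,v=B\,C\tag{7}$$

with admissible $v,B,C$ and $\deg_y v=m-1$.

- For odd $m$, take $v=\sum_{j<m}y^j$, $B=1+y$ and $C=\sum_{j<m}y^{2j}$.
- For $m=4$, take $v=(1+y)(1+y+y^2)$, $B=1+\sqrt2\,y+y^2$ and
$$C=1+(2-\sqrt2)(y+y^4)+(3-2\sqrt2)(y^2+y^3)+y^5.$$

The degree of Eq. (7) in $x$ is $2d-d/m\le2d-1$. For composite $d\ge6$ we can choose $m<d$, and the degree is then at most $2d-2$. So the identity always lies below the cutoff.

Since $v$ and $B$ are fixed, C3 gives $(1+\tau y^m)v=B\,\Phi[C]$. At a zero of $B$ we have $y^m=-1$ and $v\ne0$. Thus $\tau=1$, which completes the induction.

## III. Continuous Canonical Ensemble

Now let $L>0$ be real. A system is described by its normalized density of states $\mu$, an element of the set $\mathcal M_L$ of Borel probability measures on $[0,L]$. Conditions C1–C3 say that $\Phi$ maps $\mathcal M_L$ to itself, that $\Phi[\mu]$ and $\mu$ have the same closed support, and that $\Phi[\mu*\nu]=\Phi[\mu]*\Phi[\nu]$ whenever $\mu*\nu\in\mathcal M_L$.

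**Theorem 2.** *For every such rule there is a $\beta\in\mathbb R$ such that, for all $\mu\in\mathcal M_{L/2}$,*

$$\mathrm d\Phi[\mu](E)=\frac{e^{-\beta E}\,\mathrm d\mu(E)}{Z_\mu(\beta)},\qquad Z_\mu(s)=\int e^{-sE}\,\mathrm d\mu(E).\tag{8}$$

Consider first the lattices of spacing $\Delta=L/2^j$, $j\ge3$. On each of them, Theorem 1 gives Eq. (8) for the lattice measures in $\mathcal M_{L/2}$. All these lattices carry $(\delta_0+\delta_{L/2})/2$, so they share one $\beta$. We again set $\beta=0$.

Since $\Phi$ need not be continuous, we cannot simply let $\Delta\to0$. Instead we remove the complex zeros of the partition function one pair at a time. Define

$$R[\mu](s)=\frac{Z_{\Phi[\mu]}(s)}{Z_\mu(s)}\quad(s\in\mathbb R),\qquad Q_\lambda(s)=\Big(1-\frac s\lambda\Big)\Big(1-\frac s{\bar\lambda}\Big).$$

The following two statements are proved in Appendix B.

**Lemma 2.** *Suppose that $\mu\in\mathcal M_{L/2}$ is not a point mass. Then $Z_\mu$ has zeros, finitely many in each strip $|\operatorname{Im}s|\le Y$, and all of them satisfy $|\operatorname{Im}s|\ge2\pi/L$. For some zero $\lambda$ nearest to the real axis, $Z_\mu=Q_\lambda Z_{\mu'}$ with $\mu'\in\mathcal M_{L/2}$.*

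**Lemma 3.** *If $|\operatorname{Im}\lambda|\ge2\pi/L$, there are $\nu,\chi\in\mathcal M_{L/2}$, both fixed by $\Phi$, with $Z_\nu=Q_\lambda Z_\chi$.*

Together they give the continuous form of Eq. (6),

$$\mu*\chi=\nu*\mu'\in\mathcal M_L,\tag{9}$$

and therefore $R[\mu]=R[\mu']$. Iterating, we obtain measures $\mu_1,\mu_2,\dots\in\mathcal M_{L/2}$ with $R[\mu_j]=R[\mu]$. If one of them is a point mass, then $R[\mu]=1$ by C2.

Otherwise, by Lemma 2, any given strip is free of zeros of $Z_{\mu_j}$ for large $j$. Choose a subsequence along which $\mu_j$ and $\Phi[\mu_j]$ converge weakly, to $\mu_\infty$ and $\nu_\infty$. The partition functions converge locally uniformly, so $Z_{\mu_\infty}$ has no zeros by Hurwitz's theorem. By Lemma 2, $\mu_\infty$ is a point mass $\delta_{E_0}$. Hence

$$R[\mu](s)=e^{sE_0}Z_{\nu_\infty}(s).$$

This says that $\Phi[\mu]=\mu*\rho$, where the probability measure $\rho$ is a translate of $\nu_\infty$. The endpoints of supports add under convolution, so C2 forces $\rho=\delta_0$. This proves Theorem 2.

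It is enough for the rule to be given on measures that have a density. To see this, let $L'<L$ and $\mu\in\mathcal M_{L'}$, and let $b_t$ be the uniform distribution on $[0,t]$. For small $t$ and $t'$,

$$\Phi[\mu*b_t]*\Phi[b_{t'}]=\Phi[\mu*b_{t'}]*\Phi[b_t].$$

Letting $t'\to0$ along a subsequence, we get $\Phi[\mu*b_t]=\Psi[\mu]*\Phi[b_t]$ for all small $t$, with a unique probability measure $\Psi[\mu]$. Comparing supports as $t\to0$ gives C2 for $\Psi$. Applying $\Phi$ to $\mu*\nu*b_t*b_t$ gives C3. Since $\Psi=\Phi$ on densities, Eq. (8) holds for every density supported in $[0,L/2)$.

In particular, consider a molecule with density of states $\phi(\varepsilon)$ on $[a,b]\subset[0,L/2)$. Its distribution is $\phi(\varepsilon)e^{-\beta\varepsilon}/z$. By C3, that of $N$ such molecules is $\phi^{*N}(E)e^{-\beta E}/z^N$ whenever $Nb\le L$. These are the distributions proposed in Ref. [3].

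## IV. Non-canonical Rules below the Threshold

A rule restricts to a rule with any smaller cutoff. To finish the proof of Theorem 1, it therefore suffices to give counterexamples with $L=L_{\min}(d)-1$.

For the two small cutoffs we use the following observation. Suppose that a multiplicative map on polynomials satisfies C1 and C2 on $\mathcal S_{L-1}$. Then it also does so on products of elements of $\mathcal S_{L-1}$. The remaining elements of $\mathcal S_L$ occur in no nontrivial instance of Eq. (2). Redefining them to be fixed gives a rule with cutoff $L$.

**The case $L=4$, $d=1$.** On monic irreducible real factors, set

$$x+t\mapsto x+t^2\quad(t\ge0),\qquad x^2-ax+ab\mapsto x^2-a^2x+a^2b^2\quad(0<a\le b).$$

Fix all other factors and extend multiplicatively. An element of $\mathcal S_3$ either has only admissible irreducible factors, or equals

$$(x^2-ax+ab)(x+t)=x^3+(t-a)x^2+a(b-t)x+abt\tag{10}$$

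with $0<a\le t\le b$. Squaring $a,t,b$ preserves their order and any equalities among them, so C2 holds on $\mathcal S_3$. The rule is not canonical on $\mathcal S_1$.

The other counterexamples share one form. Take an admissible $p$ of degree at least two and a different admissible $\tilde p$ with the same levels. Put

$$\Phi[p^jw]=\tilde p^{\,j}w\qquad(p\nmid w).\tag{11}$$

This map fixes $\mathcal S_1$ but not $p$, so it is not canonical on $\mathcal S_{\deg p}$.

**The case $L=6$, $d=2,3,4$.** Take $p=1+x^2$. It is irreducible over $\mathbb R$, so Eq. (11) is multiplicative. If $\deg w\le3$, every coefficient of $w$ is also a coefficient of $pw$. Thus $pw\in\mathcal S_5$ implies that $w$ is admissible, and C2 holds on $\mathcal S_5$.

**The case $d\ge5$.** Take

$$\begin{aligned}p&=1+x^d, & L&=2d-2, &&\text{for prime }d,\\ p&=1+\alpha x+x^d,\quad & L&=2d-3,\quad &&\text{for composite }d,\end{aligned}\tag{12}$$

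where $\alpha>0$ is transcendental. If $pw\in\mathcal S_L$, the coefficients of $x^d,x^{d+1},\dots$ in $pw$ are those of $w$. So $w$ is admissible, and Eq. (11) satisfies C2. Condition C3 follows once we show that

$$B,\,C,\,BC\in\mathcal S_L\ \text{ and }\ p\mid BC\quad\Longrightarrow\quad p\mid B\ \text{ or }\ p\mid C.\tag{13}$$

Our argument is modelled on the derivation of the Cauchy–Davenport inequality in Ref. [9].

The zeros $z_1,\dots,z_d$ of $p$ are simple. We claim that if the monomials $x^s$, $s\in S$, are linearly independent modulo $p$, then every maximal minor of the $d\times|S|$ matrix $(z_j^s)$ is nonzero.

For $p=1+x^d$, the numbers $-z_j$ are the $d$th roots of unity. The claim is then Chebotarëv's theorem, which states that all minors of $(e^{2\pi ijs/d})_{0\le j,s<d}$ are nonzero when $d$ is prime [9].

For the trinomial, at least one maximal minor is nonzero. It suffices to show that the Galois group over $\mathbb Q(\alpha)$ is the full symmetric group, since this group permutes the maximal minors transitively up to sign. The Galois group contains the monodromy group of $x\mapsto-(1+x^d)/x$. The finite critical values of this map are the $d$ distinct numbers $-d/[(d-1)x]$ with $x^d=1/(d-1)$, and each comes from one simple critical point. So the monodromy group is transitive and generated by transpositions, and it is the symmetric group. This proves the claim.

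Let $V_B$ and $V_C$ be the subspaces of $\mathbb C[x]/(p)$ spanned by the monomials that occur in $B$ and in $C$. Let $\Lambda(f)$ be the coefficient of $x^{d-1}$ in the remainder of $f$ modulo $p$. The bilinear form $\Lambda(fg)$ is nondegenerate, because $\Lambda(x^{d-1-\deg f}f)\ne0$ for nonzero $f$ of degree less than $d$.

In both cases of Eq. (12), $\Lambda(x^s)=0$ for every $s\le L$ other than $s=d-1$. Hence $p\mid BC$ implies that $x^{d-1}$ does not occur in $BC$. As the coefficients are nonnegative, no exponent of $B$ and exponent of $C$ add up to $d-1$. The spaces $V_B$ and $V_C$ are therefore orthogonal, and

$$\dim V_B+\dim V_C\le d.$$

Suppose that $p$ divides neither factor. By the claim, $B$ vanishes at no more than $\dim V_B-1$ of the $z_j$, and $C$ at no more than $\dim V_C-1$. Then $BC$ vanishes at no more than $d-2$ of them, a contradiction. This proves Eq. (13) and completes Theorem 1.

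**Continuous energies.** In Theorem 2, the range $L/2$ cannot be replaced by any $w\in(2L/3,L]$. Let $\omega=(\delta_0+\delta_w)/2$ and $\tilde\omega=(\delta_0+2\delta_w)/3$. Set $\Phi[\omega*\rho]=\tilde\omega*\rho$ for $\rho\in\mathcal M_{L-w}$, and fix all other measures.

To check C3, suppose that $\mu*\nu=\omega*\rho$, and translate the supports so that they start at $0$. The supports of $\mu$ and $\nu$ lie in $[0,L-w]\cup[w,L]$. Since $2w>L$, one of them, say that of $\mu$, lies in the first interval. Write $\nu=\nu_0+\delta_w*\nu_1$ with $\nu_0,\nu_1$ supported in $[0,L-w]$. Since $2(L-w)<w$, we get $\mu*\nu_0=\rho/2=\mu*\nu_1$, so $\nu_0=\nu_1$. Exactly one of the two factors thus contains $\omega$, as C3 requires.

## V. System–Heat Bath Composition

The extremal systems in Eq. (12) have a gap that spans almost their whole energy range. For spectra with small gaps, much less is needed. We now impose C3 only when one of the two factors, the bath, has degree at most $k$.

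**Theorem 3.** *Let $k\ge4$ and $L\ge2k-1$, and assume C1, C2 and this restricted form of C3. Then the rule is canonical on $\mathcal S_k$. It is also canonical, with the same $\beta$, for every system of degree $d$ whose consecutive accessible levels are at most $g\ge1$ apart, provided that*

$$2\sqrt{d+g-1}<k\le L-(d+g-1).\tag{14}$$

For a spectrum without gaps, baths of range about $2\sqrt d$ and a cutoff of about $d+2\sqrt d$ are thus sufficient.

Every product in $\mathcal S_{2k-1}$ has a factor of degree at most $k$, and $L_{\min}(k)\le2k-1$. Theorem 1 therefore gives the first assertion, and we may assume that $\Phi$ fixes $\mathcal S_k$.

Remove the factors $x$ from $p$ and multiply by $1+x$ a total of $g-1$ times. The result is a polynomial $F=\sum_{r=0}^nF_rx^r$ with all $F_r>0$, with $n\le d+g-1$, and with $R[F]=R[p]=:R$. We may assume that $n>k$. We shall compare the number of poles of $R$ with the order of the zero of $R-R(0)$ at the origin.

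**Poles.** Let $z$ be a zero of $F$ with $|\arg z|>\pi/k$, and let $Q$ be its monic minimal polynomial over $\mathbb R$. Then $Q$ has a multiple $B\in\mathcal S_k$ with all coefficients positive. For negative $z$, take $B=Q$. For nonreal $z$, the numbers $1,z,\dots,z^k$ lie in no closed half-plane bounded by a line through the origin, so some strictly positive combination of them vanishes.

Move the zeros of $Q$ slightly, to obtain a real polynomial $Q'$ with $Q'(z)\ne0$. Then $F'=FQ'/Q$ and $B'=BQ'/Q$ still have positive coefficients, and

$$FB'=F'B\in\mathcal S_L.$$

Hence $R[F']=R$. Repeating this step according to the multiplicity of $z$, we write $R$ with a denominator that does not vanish at $z$. All poles of $R$ therefore lie in the sector $|\arg z|\le\pi/k$.

Obrechkoff's inequality [10] states that an admissible polynomial of degree $n$ has at most $2\vartheta n/\pi$ nonzero roots with $|\arg z|\le\vartheta$, counted with multiplicity, for $0\le\vartheta\le\pi/2$. Since $R$ is finite at infinity, its degree as a rational function is at most $2n/k<k/2$.

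**Behaviour at the origin.** For $1\le j\le(k-1)/2$, put

$$q=1-\frac{F_j}{F_0}x^j+Mx^{j+1},\qquad b=\sum_{r\le j}F_rx^r.$$

For large $M$, both $Fq$ and $bq$ are admissible, and the coefficient of $x^j$ in $Fq$ is zero. The polynomials $b$ and $bq$ belong to $\mathcal S_k$. The identity $(Fq)\,b=F\,(bq)$ thus gives $\Phi[Fq]=q\,\Phi[F]$. By C2, the coefficient of $x^j$ on the right vanishes, which means that

$$\frac{\Phi[F]_j}{\Phi[F]_0}=\frac{F_j}{F_0}.$$

It follows that $R-R(0)$ has a zero of order at least $k/2$. This exceeds the degree of $R$. So $R=1$, and Theorem 3 is proved.

**Corollary.** *Let $\Phi:\mathcal M_L\to\mathcal M_L$ be weakly continuous and preserve supports. Suppose that C3 holds whenever one factor lies in $\mathcal M_w$, for some $w>0$, however small. Then Eq. (8) holds on all of $\mathcal M_L$.*

Indeed, take the lattice of spacing $L/n$, with $n=2^j$ large, and let $k=\lfloor2\sqrt n\rfloor+1$. Then $kL/n\le w$. By Theorem 3, every measure that occupies exactly the levels $0,\dots,n-k$ is canonical. Successive lattices have the same $\beta$, since they share a two-level system of degree at most two. These measures are weakly dense in $\mathcal M_L$, and both sides of Eq. (8) are weakly continuous in $\mu$.

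## VI. Conclusions

The canonical distribution follows exactly from the composition of systems of bounded size. For discrete energies, Eq. (3) gives the necessary and sufficient cutoff for every $d$. For continuous energies, twice the energy range is sufficient. For continuous rules, an arbitrarily narrow bath is sufficient.

We note the differences from the closest earlier work. In Ref. [3] the exponential depends on an additional prescription for the $\beta$-derivative, while here the existence of $\beta$ is part of the conclusion. The formulation by support-preserving multiplicative maps is due to Sandomirskiy and Tamuz [5]. Their proof extends the map to all polynomials without positive zeros by means of Pólya's theorem, which uses unbounded degrees. Their theorem for nonnegative integer energies follows from Theorem 1 by restricting to each finite cutoff. For real energies they assume continuity, which Theorem 2 does not require.

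Our conditions concern all systems below the cutoff and treat the parts as independent. They do not describe a system and a finite bath sharing a fixed total energy, since these are correlated. As is usual for bounded spectra, $\beta$ may have either sign.

Two questions remain open. We have located the best constant in Theorem 2 only between $1/2$ and $2/3$. Also, Eq. (3) refers to real relative degeneracies. We have not determined its analogue for rational degeneracies, which Ref. [5] treats without a cutoff.

## Appendix A: Sufficiency in Eq. (3) for $d=1,2$

All polynomials in this appendix are monic. Let $L\ge5$ and write $\Phi[x+t]=x+\varphi(t)$ for $t>0$. The argument up to Eq. (A1) is adapted from Ref. [5].

For $0<a<b$, let $q=x^2-ax+ab$. By Eq. (10), $q\cdot(x+a)$ and $q\cdot(x+b)$ are admissible. The first lacks only the term $x^2$, and the second lacks only the term $x$. Condition C3 in degree four gives

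$$\Phi[q\cdot(x+a)]\,(x+\varphi(b))=\Phi[q\cdot(x+b)]\,(x+\varphi(a)).$$

The two cubics have different levels, so $\varphi(a)\ne\varphi(b)$. Hence $\Phi[q\cdot(x+t)]=\tilde q\cdot(x+\varphi(t))$ for $t=a,b$, with a common quadratic $\tilde q$. The two missing terms determine it:

$$\tilde q=x^2-\varphi(a)x+\varphi(a)\varphi(b).\tag{A1}$$

Let $f=x^2+ex+h$ with $e,h>0$, and write $\Phi[f]=x^2+\tilde ex+\tilde h$. We have

$$qf=x^4+(e-a)x^3+(h-ae+ab)x^2+a(be-h)x+abh.\tag{A2}$$

Whenever this is admissible, the degree-five identity $[qf]\,(x+a)=[q\cdot(x+a)]\,f$ gives $\Phi[qf]=\tilde q\,\Phi[f]$.

Choose $a=e$ and $b$ large. Then $qf$ is admissible and lacks $x^3$, so $\tilde e=\varphi(e)$. For $f=(x+s)(x+t)$ this reads $\varphi(s)+\varphi(t)=\varphi(s+t)$. A positive additive function on $(0,\infty)$ is increasing and hence linear. This settles $d=1$, and we normalize to $\varphi(t)=t$. Then $\tilde q=q$ and $\tilde e=e$.

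Next choose $b=h/e$ and $a$ small. Then $qf$ is admissible and lacks $x$, so $\tilde h=b\tilde e=h$. Thus $f$ is fixed.

Among the quadratics not divisible by $x$, only $x^2+h$ remains. Let $L\ge7$ and write $\Phi[x^2+h]=x^2+h'$. Take $q=x^2-x+2$ and $f=x^2+(h^2+h+2)x+h^2$, so that

$$qf=x^4+(h^2+h+1)x^3-hx^2+(h^2+2h+4)x+2h^2.$$

The polynomial $B=(x^2+h)qf$ has positive odd coefficients, and its even part is $x^6+h^2x^2+2h^3$. So it is admissible and lacks $x^4$. The degree-seven identity

$$B\cdot(x+1)=(x^2+h)\,f\,[q\cdot(x+1)]$$

gives $\Phi[B]=(x^2+h')qf$. The coefficient of $x^4$ in this polynomial is $h'-h$, and it vanishes by C2. This settles $d=2$.

## Appendix B: Proof of Lemmas 2 and 3

**Lemma 2.** The function $Z_\mu$ is entire of exponential type. If it had no zeros, Hadamard's theorem would make it an exponential, and $\mu$ would be a point mass. For $|\operatorname{Im}s|<2\pi/L$, the integrand in $e^{sL/4}Z_\mu(s)=\int e^{-s(E-L/4)}\,\mathrm d\mu$ has positive real part. So there are no zeros in that strip.

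Translate $\mu$ so that the endpoints of its support are $0$ and $w$. Let $\mu^{(n)}$ be obtained by rounding the energies down to multiples of $\Delta=w/n$, and let $Z_n$ be its partition function. Then $Z_n\to Z_\mu$ locally uniformly.

Fix $Y>0$ and put $\delta=\pi/(3Y)$. For $|\operatorname{Im}s|\le Y$ and $\sigma=\operatorname{Re}s\ge0$,

$$\operatorname{Re}Z_n(s)\ge\tfrac12e^{-\sigma\delta/2}\mu([0,\delta/2])-e^{-\sigma\delta}.$$

This is positive for large $\sigma$, uniformly in $n$. For $\sigma\le0$ and $\Delta\le\delta/4$, the corresponding bound holds for $e^{sw}Z_n(s)$, with $|\sigma|$ in place of $\sigma$ and with the mass $\mu([w-\delta/4,w])$. Both bounds also hold for $Z_\mu$. Within the strip, the zeros of all these functions therefore lie in one bounded rectangle. In particular, $Z_\mu$ has finitely many zeros there.

Choose $Y$ so that the open strip contains a zero of $Z_\mu$. By Hurwitz's theorem it contains a zero of $Z_n$ for large $n$. Apply Lemma 1 to $Z_n$, regarded as a polynomial in $x=e^{-s\Delta}$. We obtain a zero $\lambda_n$ of $Z_n$ nearest to the real axis such that, with $z_n=e^{-\lambda_n\Delta}$,

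$$Z_n(s)\,\frac{(1-z_n)(1-\bar z_n)}{(e^{-s\Delta}-z_n)(e^{-s\Delta}-\bar z_n)}\tag{B1}$$

is the partition function of a probability measure on $[0,w]$. Along a subsequence these measures converge weakly to some $\mu'$, and $\lambda_n\to\lambda$. By Hurwitz's theorem, $\lambda$ is a zero of $Z_\mu$ nearest to the real axis. For real $s$, the expression (B1) tends to $Z_\mu(s)/Q_\lambda(s)$. Translating back proves the lemma.

**Lemma 3.** We may write $\lambda=\sigma+i\theta$ with $\theta\ge2\pi/L$. Choose $\Delta=L/2^j$, $j\ge3$, with $\theta\Delta<\pi$. Let $A$ be the trinomial (5) for the angle $\theta\Delta$, and define the lattice measure $\nu$ by

$$Z_\nu(s)\propto A\big(e^{-(s-\sigma)\Delta}\big).$$

Since $L/(2\Delta)$ is an integer not smaller than $\pi/(\theta\Delta)$, we have $\ell\Delta\le L/2$. Thus $\nu$ belongs to $\mathcal M_{L/2}$ and is fixed by $\Phi$.

Pass to a finer spacing $\Delta'=\Delta/2^m$, $m\ge1$, and put $\theta'=\theta\Delta'$ and $y=e^{-(s-\sigma)\Delta'}$. Then $Z_\nu=\sum_{r=0}^DA_ry^r$, with $A_r\ge0$ and $D\theta'=\ell\theta\Delta<2\pi$. This polynomial vanishes at $y=e^{\pm i\theta'}$. The coefficients of its quotient $u(y)$ by $1-2y\cos\theta'+y^2$ satisfy

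$$u_n\sin\theta'=\sum_{r\le n}A_r\sin\big((n+1-r)\theta'\big)=\sum_{r\ge n+2}A_r\sin\big((r-n-1)\theta'\big).$$

Either $(n+1)\theta'\le\pi$ or $(D-n-1)\theta'\le\pi$, so one of the two sums has only nonnegative terms. Hence $u$ is proportional to the partition function of a lattice measure $\xi\in\mathcal M_{\ell\Delta-2\Delta'}$, and $\xi$ is fixed by $\Phi$.

The remaining factor is

$$\frac{1-2y\cos\theta'+y^2}{(s-\lambda)(s-\bar\lambda)}=\int_0^{\Delta'}\!\!\int_0^{\Delta'}e^{-(s-\sigma)(t+t')}\cos\big(\theta(t-t')\big)\,\mathrm dt\,\mathrm dt'.$$

The cosine is positive because $\theta\Delta'<\pi/2$. So this factor is proportional to $Z_\eta$ for a probability measure $\eta$ on $[0,2\Delta']$.

The measure $\chi=\xi*\eta\in\mathcal M_{L/2}$ therefore satisfies $Z_\nu=Q_\lambda Z_\chi$. This equation shows that $\chi$ does not depend on $\Delta'$. By C3, $R[\chi]=R[\eta]$. Both $\eta$ and $\Phi[\eta]$ are supported in $[0,2\Delta']$, so $R[\eta](s)\to1$ as $\Delta'\to0$. Hence $\chi$ is fixed by $\Phi$.
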